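\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\def\demo{\noindent{\bf Proof. }}
\def\qed{\hspace*{\fill}$\square$\medskip}
\def\CC{{\mathbb C}}
\def\pp{{\mathbb P}}
\def\OO{{\cal O}}
\def\DD{{\cal D}}
\def\Rees{{\cal R}}
\def\Sym{{\cal S}}
\def\fm{{\mathfrak m}}
\def\fa{{\mathfrak a}}
\def\fq{{\mathfrak q}}
\def\ann{{\rm Ann}\,}
\def\tr{{\rm tr}}
\def\pd{{\rm pd}\,}
\def\dv{{\rm div}\,}

\begin{document}

\begin{center}
{\Large\bf Jacobian ideals of linear type\\[4pt] and first order differential equations}
\footnotetext{Mathematics Subject Classification 2020. Primary 13A30, 14B05, 14F10; Secondary 13D45, 32C38, 32S25.}
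\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
If the Jacobian ideal of a reduced hypersurface $f=0$ is of linear type, then the annihilator of $f^s$ is generated by differential operators of order one.
We prove the converse for tame hypersurfaces, a class which contains all free divisors and all surfaces in three-space.
In particular, the two geometric hypotheses in Walther's theorem on first order annihilators, strong Euler homogeneity and holonomicity, are necessary as well as sufficient.
Three families of binary cubics mark the limits of the theory.
The cone over a quartic surface shows that the converse fails without tameness, in the least possible dimension.
A free surface has Jacobian ideal of linear type without being locally quasi-homogeneous, which answers a question of Narv\'aez Macarro.
Finally, the generic binary cubic disproves Torrelli's conjecture that a first order annihilator of $1/f$ forces the logarithmic comparison theorem.
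\end{abstract}

\section*{Introduction}

The starting point of this work is the paper \cite{NS}, where Nasrollah Nejad and Simis study the algebra that Aluffi (\cite{Al}) attached to the characteristic cycle of a hypersurface.
Let $f$ be a reduced equation in $n$ variables, with Jacobian ideal
$$I_f=(f,\partial f/\partial x_1,\ldots,\partial f/\partial x_n).$$
The Aluffi algebra ${\cal A}_f$ is the quotient of the Rees algebra $\Rees(I_f)=\bigoplus_i I_f^it^i$ by the ideal $(f,ft)$.
It agrees with the symmetric algebra of $I_f/(f)$ exactly when $I_f$ is of {\em linear type}, that is, when the symmetric algebra $\Sym(I_f)$ equals $\Rees(I_f)$ (\cite[Proposition 1.4]{NS}).
The problem behind the last part of \cite{NS} is to recognize the singularities for which this happens.

For isolated singularities the answer is known: they are the quasi-homogeneous ones (\cite{FN}, together with \cite{Sa71}).
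For arbitrary singularities, much of what is known comes from differential operators.
Calder\'on Moreno and Narv\'aez Macarro (\cite{CN02}, \cite{CN09}) proved the implications
$$
\begin{array}{c}\mbox{free and locally}\\ \mbox{quasi-homogeneous}\end{array}
\Longrightarrow\ \
I_f\mbox{ of linear type}\ \
\Longrightarrow
\begin{array}{c}\ann f^s\mbox{ generated}\\ \mbox{in order one,}\end{array}
$$
and called the last property {\em differential linear type}.
Walther (\cite{Wa}) extended the first implication to hypersurfaces which are tame, strongly Euler-homogeneous and holonomic in the sense of Saito.
Tameness is a bound on the projective dimensions of the modules of logarithmic forms. It holds for every free divisor and whenever $n\leq 3$.
The other two conditions follow from the linear type property (\cite{Na}, \cite{dV1}), but by themselves they do not imply it, even for hyperplane arrangements (\cite[Example 5.7]{Wa}, \cite{NS26}).

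Our purpose is to decide whether the two displayed arrows can be reversed.

The main result (Theorem~\ref{main}) reverses the second arrow for all tame hypersurfaces, in every dimension.
It does so under a weaker hypothesis: it is enough that the first order equations of $f^s$ admit a Bernstein--Sato polynomial and form a holonomic system for each value of $s$.
To our knowledge the converse was open even for free divisors; the closest statement, \cite[Theorem 4.7]{Na}, assumes from the outset that the free divisor is holonomic.
The difficulty is that a superfluous component of the symmetric algebra may have very large dimension, and then there is no formal reason for the differential equations to detect it.

We look instead at a general point of the locus where the linear type property fails.
At such a point, a logarithmic vector field which gives weight zero to $f$ must have trace zero (Proposition~\ref{trace}).
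This makes the Dirac distribution a solution of the first order equations, and one obtains too many such solutions.
The link between traces and differential equations comes from work on the logarithmic comparison theorem (\cite{CMNC}, \cite{GS}).
For a free divisor at an isolated bad point, the vanishing of the trace follows from a theorem of del Valle Rodr\'iguez (\cite[Theorem 3.1]{dV2}), from whom we borrow the passage to the semisimple part of a vector field.
To reach bad loci of any dimension and divisors that are not free, we combine the conormal geometry of the blowup of $I_f$ with a de Rham homotopy on local cohomology.

The remaining results are negative, and all come from binary cubics with variable coefficients.
The first arrow cannot be reversed: the surface
$$y^3+x^2yz^3+x^3z^4=0$$
is free and has Jacobian ideal of linear type, but is not quasi-homogeneous at the origin (Theorem~\ref{nonqh}).
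Whether such a divisor exists was left open in \cite{Na}.
Without tameness the second arrow cannot be reversed either, as is shown by a quartic form in four variables (Theorem~\ref{quartic}).

Lastly, one may replace $f^s$ by $1/f$.
A conjecture of Torrelli (\cite{To04}, see also \cite{To07}) predicts that logarithmic forms compute the cohomology of the complement whenever the annihilator of $1/f$ is generated in order one; it is often stated as an equivalence.
We show that it fails for the generic binary cubic (Theorem~\ref{torrelli}), while the opposite implication always holds.

The first section collects the commutative algebra we need. The second deals with tame hypersurfaces, and the third with the two homogeneous examples.

\section{The Jacobian ideal of a hypersurface}

\subsection{Preliminaries}

Let $X$ be a complex manifold of dimension $n$, with structure sheaf $\OO$, and let $D\subset X$ be a reduced hypersurface.
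All questions being local, we fix coordinates $x_1,\ldots,x_n$ and a reduced equation $f$.
The basic reference for what follows is \cite{Sa80}.

Write $\Theta$ for the sheaf of {\em logarithmic} vector fields, those $\delta$ for which $\alpha(\delta):=\delta(f)/f$ is holomorphic.
They are the syzygies of the generators of $I_f$. Hence, setting $\xi=\sum\xi_i\,dx_i$, the assignment $\xi_i\mapsto\partial_if$, $s\mapsto f$ gives
\begin{equation}\label{sym}
\Sym(I_f)=\OO[\xi_1,\ldots,\xi_n,s]\big/\big(\xi(\delta)-\alpha(\delta)s\ :\ \delta\in\Theta\big).
\end{equation}

Let $\Omega^i(\log D)$ be the sheaf of meromorphic $i$-forms $\omega$ such that $f\omega$ and $df\wedge\omega$ are holomorphic.
These sheaves are reflexive. They are stable under $d$, under exterior product, and under the contractions $\iota_\delta$ with $\delta\in\Theta$.
The sheaf $\Omega^n(\log D)$ is free on $\eta=dx_1\wedge\cdots\wedge dx_n/f$, and $\delta\mapsto\iota_\delta\eta$ identifies $\Theta$ with $\Omega^{n-1}(\log D)$.

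For $p\in X$, let $\rho(p)$ be the dimension of the space $\{\delta(p):\delta\in\Theta_p\}$.
The sets $X_j=\{\rho\leq j\}$ are closed and analytic.
On the logarithmic fields vanishing at $p$ there are two linear forms,
$$\chi_p(\delta)=\alpha(\delta)(p),\qquad \tr_p(\delta)=(\dv\delta)(p),$$
the second being the trace of the linear part of $\delta$.

\begin{Definition}\rm
The hypersurface $D$ is {\em free} if $\Theta$ is locally free, and {\em tame} if $\pd\Omega^i(\log D)_p\leq i$ for all $i$ and $p$.
It is {\em holonomic} if $\dim X_j\leq j$ for all $j$, and {\em strongly Euler-homogeneous} if $\chi_p\neq 0$ for all $p\in D$.
\end{Definition}

A free divisor is tame. By reflexivity, so is any $D$ when $n\leq3$.
Integrating logarithmic fields yields, near any point $p$, a decomposition
\begin{equation}\label{product}
(X,D)\simeq(X',D')\times\CC^{\rho(p)}.
\end{equation}
The Jacobian ideal of $D$ is extended from that of $D'$, and $\Omega^i(\log D)$ is a direct sum of extensions of modules $\Omega^j(\log D')$ with $j\leq i$, among them the one with $j=i$.
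Thus tameness and the linear type property pass back and forth between $D$ and $D'$.

Let $\DD$ be the sheaf of differential operators on $X$.
The first order operators annihilating $f^s$ generate the left ideal
$$\Lambda_f=\DD[s]\cdot\big(\delta-\alpha(\delta)s\ :\ \delta\in\Theta\big)\ \subset\ \ann f^s.$$
For $\lambda\in\CC$ we put
$$M_\lambda=\DD\big/\DD\cdot\big(\delta-\lambda\alpha(\delta)\ :\ \delta\in\Theta\big).$$
Multiplying $f$ by a unit $u$ conjugates everything by $u^s$, so the choice of equation is immaterial.

\begin{Remark}\label{lifting}\rm
Give $s$ order one. If $P\in\DD[s]$ has order $r$ and kills $f^s$, the coefficient of $s^r$ in $Pf^s$ shows that the symbol of $P$ is an equation of $\Rees(I_f)$.
By induction on the order, any elements of $\ann f^s$ whose symbols generate the defining ideal of $\Rees(I_f)$ will generate $\ann f^s$.
In particular, $\ann f^s=\Lambda_f$ when $I_f$ is of linear type (\cite[Proposition 1.15]{CN09}).
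\end{Remark}

\subsection{Dimension}

Let $\Sigma\subset T^*X\times\CC$ be the analytic set defined by the equations in (\ref{sym}), and let $\Sigma_D$ be its part over $D$.
The two lemmas of this part are essentially known (see \cite{HSV}, \cite{Wa}, \cite{dV1}). We give the short proofs.

\begin{Lemma}\label{dimension}
One has $\dim\Sigma_D\leq n$ if and only if $D$ is holonomic and strongly Euler-homogeneous.
This is the case if $I_f$ is of linear type.
\end{Lemma}
\demo
Let $p\in D$ and $j=\rho(p)$.
The fiber of $\Sigma$ over $p$ has dimension $n-j$ if $\chi_p\neq0$, and $n-j+1$ if $\chi_p=0$.
In the second case, by (\ref{product}), the same holds along a submanifold of dimension $j$ through $p$.
This gives the equivalence.
The last assertion holds because the stalks of $\Rees(I_f)$ are domains of dimension $n+1$.
\qed

\begin{Lemma}\label{tame}
Let $D$ be tame, with $\dim\Sigma_D\leq n$.
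Then $I_f$ is of linear type, and both $\Rees(I_f)$ and ${\cal A}_f$ are Cohen--Macaulay.
\end{Lemma}
\demo
Work with stalks at a point of $D$.
Consider the complex $\Omega^\bullet(\log D)[\xi,s]$ whose differential is exterior multiplication by $\theta=\xi-s\,df/f$.
Its cohomology in degree $n$ is $\Sym(I_f)$.
At a prime where some $\theta(\delta)$ is a unit, contraction with $\delta$ shows that the complex is exact.
Every other prime has height at least $n$, since $\dim\Sigma=n+1$; by tameness, the term of degree $n-i$ has depth at least $i$ there.
The acyclicity lemma of Peskine and Szpiro shows that the complex is a resolution of $\Sym(I_f)$.
Hence $\pd\Sym(I_f)\leq n$, and $\Sym(I_f)$ is Cohen--Macaulay of dimension $n+1$.
As $\dim\Sigma_D\leq n$, the element $f$ is regular on it, so $\Sym(I_f)=\Rees(I_f)$.

Now set $s=0$. The resulting complex $\Omega^\bullet(\log D)[\xi]$ resolves $\Rees(I_f)/(ft)$.
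The holomorphic forms give a subcomplex $\Omega_X^\bullet[\xi]$, which is the Koszul resolution of $\OO$. The induced map $\OO\rightarrow\Rees(I_f)/(ft)$ is multiplication by $f$, hence is injective.
So the quotient complex resolves ${\cal A}_f$.
Its term of degree $0$ vanishes, and its term of degree $i\geq1$ has projective dimension at most $i$.
Thus ${\cal A}_f$ has projective dimension at most $n$ over $\OO[\xi]$, while its codimension is at least $n$.
\qed

\subsection{The fibers of the blowup}

For $p\in D$, let $W_p\subset T_p^*X\times\CC$ be the cone obtained by evaluating the equations of $\Rees(I_f)$ at $p$.
Its lines are the limits of $(df:f)$ at points of $X\setminus D$ tending to $p$.

\begin{Lemma}\label{thom}
Let $S\subset D$ be a submanifold. For every $p$ in a dense open subset of $S$,
\begin{equation}\label{conormal}
W_p\subset\{(\xi,s)\ :\ s=0,\ \ \xi|_{T_pS}=0\}.
\end{equation}
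\end{Lemma}
\demo
Each limit is attained along an analytic arc $\gamma$ through $p$ not contained in $D$.
By the chain rule, $f\circ\gamma$ has larger order than some $\partial_if\circ\gamma$, so $s=0$.
The second condition is Thom's condition $a_f$, which says that limits of tangent hyperplanes to the fibers of $f$ contain $T_pS$.
It holds on a dense open subset of $S$ by a theorem of Hironaka (\cite[\S5]{Hi}).
\qed

\section{The tame case}

\subsection{Traces of logarithmic vector fields}

The following proposition is the core of the paper.

\begin{Proposition}\label{trace}
Let $D$ be tame, let $S\subset D$ be a submanifold of dimension $m$ and codimension $k\geq2$ in $X$, and let $p\in S$ satisfy {\rm(\ref{conormal})}. Assume that, near $p$,
\begin{enumerate}
\item[{\rm(i)}] every logarithmic vector field vanishes on $S${\rm;}
\item[{\rm(ii)}] $I_f$ is of linear type outside $S${\rm;}
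\item[{\rm(iii)}] either $m\geq1$ or $\chi_p=0$.
\end{enumerate}
Then $\tr_p$ vanishes on the kernel of $\chi_p$.
\end{Proposition}
\demo
Let $(R,\fm)$ be the completion of $\OO_p$ and $\fa\subset R$ the ideal of $S$.
In this proof $\Theta$ and $\Omega^i$ stand for the completions of $\Theta_p$ and $\Omega^i(\log D)_p$. By flatness, these are the modules of formal logarithmic fields and forms.
Take $\delta$ with $\chi_p(\delta)=0$.

\medskip

{\sc Step 1: Invariant forms.}
Let $\sigma$ be the semisimple part of $\delta$ (see \cite{Sa71}, \cite{GS}).
This is a derivation of $R$ which, on each $R/\fm^N$, is diagonalizable and is a polynomial in $\delta$ without constant term.
Therefore $\sigma\in\Theta$, $\sigma(R)\subset\fa$ and $\tr_p(\sigma)=\tr_p(\delta)$, and $\sigma$ acts as zero on $(f)/\fm(f)$.
Every element of $R$ is an $\fm$-adically convergent sum of eigenvectors of $\sigma$, and a $\sigma$-stable ideal contains the components of its elements.
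We may thus choose a generator $g=uf$ of $(f)$, and coordinates $y_1,\ldots,y_k,z_1,\ldots,z_m$ with $\fa=(y_1,\ldots,y_k)$, such that
$$\sigma(g)=0,\qquad\sigma(y_i)=w_iy_i,\qquad\sigma(z_j)=0.$$
We have to prove that $w_1+\cdots+w_k=0$.

Suppose that $k=2$ and $(w_1,w_2)\neq0$.
Since $g\in\fa$ is invariant, it is a series in the $z_j$ and one monomial $y_1^ay_2^b\neq1$ with $aw_1+bw_2=0$, and it is divisible by this monomial.
As $g$ is reduced, $a,b\leq1$.
If $a$ or $b$ were zero, some $\partial/\partial y_i$ would be logarithmic, against (i).
Hence $w_1+w_2=0$.

From now on $k\geq3$.
The logarithmic forms $\omega_0=dg/g$ and $\omega_j=dz_j$ $(1\leq j\leq m)$ are closed and are killed by $\iota_\sigma$. Set
$$Z^i=\{\omega\in\Omega^i\ :\ \omega_j\wedge\omega=0\ \mbox{ for }0\leq j\leq m\},$$
and define $Q$ by the exact sequence
\begin{equation}\label{Q}
0\rightarrow Z^{n-1}\longrightarrow\Omega^{n-1}\stackrel{(\omega_j\wedge)}{\longrightarrow}(\Omega^n)^{m+1}\longrightarrow Q\rightarrow0.
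\end{equation}
Equivalently, $Q$ is the cokernel of the map $\Theta\rightarrow R^{m+1}$, $v\mapsto(\omega_j(v))_j$.
By (i) and (iii), one component of this map takes its values in $\fm$. So $Q\neq0$.

\medskip

{\sc Step 2: The module $Q$ is supported on $V(\fa)$.}
For variables $c_0,\ldots,c_m$ one has $\sum c_j\omega_j=\xi-s\,df/f$, where
$$\xi=c_0\,\frac{du}{u}+\sum_{j\geq1}c_j\,dz_j,\qquad s=-c_0.$$
Substituting these expressions in the equations of $\Rees(I_f)$ defines a closed subscheme $Y\subset\pp^m_R$.
By (\ref{conormal}), a point of its closed fiber would have $c_0=0$ and $\sum_{j\geq1}c_j\,dz_j|_{T_pS}=0$, that is, $c=0$.
So the closed fiber is empty, and then $Y$ is empty by properness.

Let $\fq\not\supset\fa$ be a prime of $R$.
If $Q_\fq\neq0$, there is a nonzero vector $c$ over the residue field of $\fq$ such that $\sum c_j\omega_j(v)=0$ for all $v\in\Theta$.
The corresponding $(\xi,s)$ satisfies the equations (\ref{sym}).
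By (ii), a power of $\fa$ kills the kernel of $\Sym(I_f)\rightarrow\Rees(I_f)$, so $(\xi,s)$ satisfies the equations of $\Rees(I_f)$ as well.
This gives a point of $Y$, a contradiction.

\medskip

{\sc Step 3: $H^q_\fa(Z^{n-q})=0$ for every $q$.}
Let $U={\rm Spec}\,R\setminus V(\fa)$, and let $P_r$ be the space of forms of degree $r$ in $\CC[c_0,\ldots,c_m]$.
Consider the complex
\begin{equation}\label{resolution}
0\rightarrow P_r\otimes\Omega^0\rightarrow P_{r-1}\otimes\Omega^1\rightarrow\cdots\rightarrow P_0\otimes\Omega^r\rightarrow Z^{r+m+1}\rightarrow0.
\end{equation}
Its last map is multiplication by $\omega_0\wedge\cdots\wedge\omega_m$, and the others are $\sum_j\partial/\partial c_j\otimes(\omega_j\wedge)$.
At a prime $\fq\in U$, Step 2 provides logarithmic fields $v_0,\ldots,v_m$ dual to $\omega_0,\ldots,\omega_m$.
Hence
$$\Omega^\bullet_\fq=\textstyle\bigwedge^\bullet\langle\omega_0,\ldots,\omega_m\rangle\otimes_\CC N^\bullet,\qquad N^\bullet=\bigcap_j\ker\iota_{v_j},$$
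and $Z^\bullet_\fq=\omega_0\wedge\cdots\wedge\omega_m\wedge N^\bullet$.
The polynomial Poincar\'e lemma in the variables $c_j$ now shows that (\ref{resolution}) is exact on $U$.
One also sees that $Z^i=0$ for $i\leq m$, which settles the case $q\geq k$.
The case $q\leq1$ holds because the modules $Z^i$ are reflexive.

Let $2\leq q\leq k-1$ and take $r=k-1-q$, so that $r+m+1=n-q$.
By tameness, the grade of $\fa$ on $\Omega^{r-i}$ is at least $k-r+i=q+i+1$. Therefore
$$H^{q-1+i}(U,\Omega^{r-i})=H^{q+i}_\fa(\Omega^{r-i})=0\qquad(0\leq i\leq r).$$
Splitting (\ref{resolution}) into short exact sequences on $U$ gives $H^q_\fa(Z^{n-q})=H^{q-1}(U,Z^{n-q})=0$.

\medskip

{\sc Step 4: The homotopy.}
The graded module $Z^\bullet$ is stable under $d$, under $\iota_\sigma$ and under multiplication by regular forms, so $d$ and $\iota_\sigma$ act on its localizations.
Form the double complex of $(Z^\bullet,d)$ with the \v{C}ech complex on $y_1,\ldots,y_k$.
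It has a spectral sequence with $E_1^{i,q}=H^q_\fa(Z^i)$.
By Step 3 all terms of total degree $n$ vanish, so no nonzero differential arrives at the position $(n-1,2)$.
None leaves it either, since $Z^n\simeq R$ and $H^2_\fa(R)=0$ for $k\geq3$.
Thus $E_\infty^{n-1,2}=H^2_\fa(Z^{n-1})$.

The Lie derivative $L_\sigma=d\iota_\sigma+\iota_\sigma d$ is an endomorphism of the double complex, and it is homotopic to zero on the total complex.
Consequently it acts as zero on $H^2_\fa(Z^{n-1})$.

All maps in (\ref{Q}) commute with $L_\sigma$.
The two middle modules have grade at least $2$ with respect to $\fa$, so the connecting homomorphisms give an equivariant injection
$$Q=H^0_\fa(Q)\hookrightarrow H^2_\fa(Z^{n-1}).$$
Hence $L_\sigma$ is zero on the nonzero vector space $Q/\fm Q$.
But this space is a quotient of $(\Omega^n/\fm\Omega^n)^{m+1}$, and $L_\sigma$ multiplies the generator
$dy_1\wedge\cdots\wedge dy_k\wedge dz_1\wedge\cdots\wedge dz_m/g$ of $\Omega^n$ by $w_1+\cdots+w_k$.
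This sum is therefore zero.
\qed

\subsection{Linear type and the annihilator of $f^s$}

We use three facts from \cite{Ka}.
Locally there is a nonzero polynomial $b(s)$ in $\DD[s]f+\ann f^s$.
For every $\lambda\in\CC$ the module $\DD[s]f^s/(s-\lambda)\DD[s]f^s$ is holonomic.
This module equals $\DD f^\lambda$ provided $b(\lambda-j)\neq0$ for all integers $j\geq1$.

\begin{Theorem}\label{main}
Let $D=V(f)$ be a reduced tame hypersurface; for instance, a free divisor, or any reduced hypersurface in a manifold of dimension at most $3$.
The following conditions are equivalent:
\begin{enumerate}
\item[{\rm(a)}] The Jacobian ideal $I_f$ is of linear type.
\item[{\rm(b)}] The annihilator of $f^s$ is generated by operators of order one.
\item[{\rm(c)}] Locally, $\DD[s]f+\Lambda_f$ contains a nonzero polynomial $b(s)$, and $M_\lambda$ is a holonomic $\DD$-module for every $\lambda\in\CC$.
\item[{\rm(d)}] $D$ is holonomic and strongly Euler-homogeneous.
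\end{enumerate}
When they hold, the Rees algebra $\Rees(I_f)$ and the Aluffi algebra ${\cal A}_f$ are Cohen--Macaulay.
\end{Theorem}
\demo
The equivalence of (a) and (d), and the last assertion, are Lemmas~\ref{dimension} and~\ref{tame}.
Remark~\ref{lifting} gives (a) $\Rightarrow$ (b), and the facts just recalled give (b) $\Rightarrow$ (c).

\medskip

(c) $\Rightarrow$ (a)
Let $B$ be the set of points where $I_f$ is not of linear type.
It is closed and analytic, because the Rees algebra is locally finitely presented, and it lies in the singular locus of $D$.
Suppose that $B\neq\emptyset$.
Choose a smooth point of $B$ near which $\rho|_B$ is constant, and apply (\ref{product}) there.
After shrinking $X$ we may assume that $X=X'\times T$, where $T$ is a polydisc with coordinates $t_i$; that $f$ is a function on $X'$; and that a single polynomial $b(s)$ as in (c) serves on all of $X$.
Then $B=S\times T$, where $S\subset D'$ is a submanifold of codimension at least $2$ in $X'$, say of dimension $m$.
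The hypersurface $D'$ is tame, and it satisfies (i) and (ii) of Proposition~\ref{trace} along $S$.

It also satisfies (iii).
Indeed, suppose that $S=\{p\}$ and $\chi_p\neq0$.
The fiber of $\Sigma_{D'}$ over $p$ has dimension $\dim X'$, and the rest of $\Sigma_{D'}$ has at most this dimension by Lemma~\ref{dimension}.
Then Lemma~\ref{tame} shows that $I_f$ is of linear type at $p$, which is false.

Let $p$ belong to the dense open subset of $S$ given by Lemma~\ref{thom}.
By Proposition~\ref{trace} there is a $\lambda\in\CC$ with
\begin{equation}\label{lambda}
\tr_p+\lambda\chi_p=0,
\end{equation}
and every $\lambda$ has this property if $\chi_p=0$.
Let ${\cal L}_p\subset\DD$ be the left ideal generated by the $\partial/\partial t_i$ and by the ideal of $\{p\}\times T$.
The module $\DD/{\cal L}_p$ is nonzero, and its characteristic variety is the conormal bundle of $\{p\}\times T$.
If $\delta=\sum a_i\partial_i$ is a logarithmic field on $X'$, the $a_i$ vanish at $p$, so
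$$\delta-\lambda\alpha(\delta)=\sum\partial_i\circ a_i-\dv\delta-\lambda\alpha(\delta)\equiv-\tr_p(\delta)-\lambda\chi_p(\delta)=0\pmod{{\cal L}_p}.$$
These fields and the $\partial/\partial t_i$ generate $\Theta$. Hence $\DD/{\cal L}_p$ is a quotient of $M_\lambda$.
Since $f\in{\cal L}_p$, we also get $b(\lambda)\in{\cal L}_p$, that is, $b(\lambda)=0$.

As $b(s)\neq0$, the case $\chi_p=0$ is excluded, and so $m\geq1$.
Then one root $\lambda$ of $b(s)$ satisfies (\ref{lambda}) for uncountably many points $p$.
The characteristic variety of $M_\lambda$ contains uncountably many distinct irreducible subvarieties of dimension $n$, so its dimension exceeds $n$.
This contradicts (c).
\qed

For free divisors, the known consequences of the linear type property thus become consequences of the differential condition alone.

\begin{Corollary}
Let $D$ be a free divisor such that $\ann f^s$ is generated by operators of order one for its local equations $f$.
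Then its local Bernstein--Sato polynomials satisfy $b_f(s)=\pm b_f(-s-2)$, and the logarithmic comparison theorem holds for $D$.
\end{Corollary}
\demo
Both assertions are proved in \cite{Na} for free divisors whose Jacobian ideal is of linear type.
\qed

\subsection{Two free surfaces}

The first example shows why (c) involves every value of $\lambda$.

\begin{Example}\rm
The free surface $xy(x+y)(x+yz)=0$ satisfies the logarithmic comparison theorem (\cite{CMNC}), so $M_{-1}$ is holonomic by the proof of Proposition~\ref{converse} below.
Its Jacobian ideal fails to be of linear type exactly along the $z$-axis, where the cross-ratio of the four sheets varies.
There the field $x\partial_x+y\partial_y$ has $\tr_p=2$ and $\chi_p=4$.
By the proof of Theorem~\ref{main}, $M_{-1/2}$ is not holonomic.
\end{Example}

The second shows that (d) cannot be strengthened to quasi-homogeneity, in contrast with the case of isolated singularities.
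Recall that a germ is {\em quasi-homogeneous} if, in suitable coordinates, it has an equation which is homogeneous for positive weights.

\begin{Theorem}\label{nonqh}
The polynomial $f=y^3+x^2yz^3+x^3z^4$ defines a free divisor in $\CC^3$ whose Jacobian ideal is of linear type at every point.
Its germ at the origin is not quasi-homogeneous.
\end{Theorem}
\demo
As a monic cubic in $y$, the polynomial $f$ has discriminant $-x^6z^8(4z+27)$, so it is reduced. One has
$$f_x=xz^3(2y+3xz),\qquad f_y=3y^2+x^2z^3,\qquad f_z=x^2z^2(3y+4xz).$$
Consider the vector fields
\begin{align*}
\delta_0&=x\,\partial_x+y\,\partial_y,\\
\delta_1&=\big(3y+6xz(z+6)\big)\,\partial_x-2xz^3\,\partial_y-z^2(4z+27)\,\partial_z,\\
\delta_2&=x^2(3z+16)\,\partial_x-x^2z^2\,\partial_y+\big(y-2xz(z+6)\big)\,\partial_z.
\end{align*}
Direct substitution gives $\delta_0(f)=3f$ and $\delta_1(f)=\delta_2(f)=0$.
The cross product $\delta_1\times\delta_2$ is therefore proportional to the gradient of $f$, and its last coordinate is $-f_z$.
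Hence $\det(\delta_0,\delta_1,\delta_2)=-3f$, and by Saito's criterion (\cite[Theorem 1.8]{Sa80}) the three fields form a basis of $\Theta$.

Using $\delta_0$ to eliminate $s$, the set $\Sigma$ is given by $\xi(\delta_1)=\xi(\delta_2)=0$.
The fields $\delta_1,\delta_2$ are independent at the smooth points of $D$, and their only common zeros are $(0,0,0)$ and $(0,0,-27/4)$.
So $\dim\Sigma_D\leq3$, and $I_f$ is of linear type by Lemma~\ref{tame}.

The three fields vanish at the origin, with linear parts $x\partial_x+y\partial_y$, $3y\partial_x$ and $y\partial_z$.
Every combination of these vanishes on the $z$-axis, hence has $0$ as an eigenvalue.
The Euler field of a quasi-homogeneous equation would be logarithmic with positive eigenvalues, so there is no such equation.
\qed

\section{The gradient ideal of a projective hypersurface}

In this section the examples are homogeneous polynomials, so that $I_f$ is the gradient ideal and the Euler relation eliminates $s$.
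We compute with them over the polynomial ring $R$ and its Weyl algebra, again denoted $\DD$.
The conclusions pass to the analytic stalks by flatness.
Write $\Theta_0$ for the module of vector fields killing $f$, and $\fm$ for the irrelevant ideal. Then
$$\Sym(I_f)=R[\xi]/(\xi(\delta):\delta\in\Theta_0),\qquad\DD[s]/\Lambda_f=\DD/\DD\Theta_0.$$

\subsection{Preliminaries on complexes of forms}

Let $F^\bullet$ be a graded module of differential forms, stable under $d$ and under multiplication by the $dx_i$.
Then $F^\bullet\otimes\DD$, with the tensor product taken over the ring of functions, is a complex of right $\DD$-modules for the differential
\begin{equation}\label{nabla}
\nabla(\omega\otimes P)=d\omega\otimes P+\sum_i(dx_i\wedge\omega)\otimes\partial_iP.
\end{equation}
We pass between left and right modules by the transposition $\delta^t=-\delta-\dv\delta$.

One says that $D$ satisfies the {\em logarithmic comparison theorem} if the inclusion of $\Omega^\bullet(\log D)$ in the complex $\Omega^\bullet(*D)$ of meromorphic forms with poles along $D$ is a quasi-isomorphism.
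By Grothendieck's theorem, the latter complex computes the cohomology of $X\setminus D$.
The next statement concerns an arbitrary reduced analytic hypersurface. Its proof follows the one given for free divisors in \cite{CN05}.

\begin{Proposition}\label{converse}
If $D$ satisfies the logarithmic comparison theorem, then the annihilator of $1/f$ is generated by operators of order one.
\end{Proposition}
\demo
The complex $\Omega^\bullet(*D)\otimes\DD$ is a resolution of the coherent $\DD$-module $\Omega^n(*D)$.
Let $K$ be the cone of $\Omega^\bullet(\log D)\otimes\DD\rightarrow\Omega^\bullet(*D)\otimes\DD$.
Its de Rham complex $K\otimes^L_\DD\OO$ is the cone of $\Omega^\bullet(\log D)\rightarrow\Omega^\bullet(*D)$, hence is exact.
For a bounded complex with coherent cohomology, the characteristic variety equals the micro-support of the de Rham complex (\cite[Theorem 10.1.1]{KS}, applied to the dual).
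So $K$ is exact.
Since $\nabla(\iota_\delta\eta\otimes1)=-\eta\otimes(\delta+\alpha(\delta))^t$, cohomology in degree $n$ gives an isomorphism $M_{-1}\simeq\OO(*D)$ sending $1$ to $1/f$.
\qed

\subsection{A quartic surface with a triple line}

By Theorem~\ref{main}, the following cannot happen in fewer than four variables.

\begin{Theorem}\label{quartic}
Let $f=z(x^3+2xy^2)+w(y^3+2x^2y)$.
Then $\ann f^s$ is generated by operators of order one, but the gradient ideal $I_f$ is not of linear type.
\end{Theorem}
\demo
The cubics $A=f_z=x^3+2xy^2$ and $B=f_w=y^3+2x^2y$ are coprime, so $\CC[x,y]/(A,B)$ has Hilbert function $1,2,3,2,1$.

\medskip

{\sc Step 1: The ideal $I_f$ is not of linear type.}
Give $x,y$ bidegree $(1,0)$ and $z,w$ bidegree $(0,1)$. Give the partial derivations and the variables $\xi$ the opposite bidegrees.
The space $V\subset R[\xi]$ of elements which are quadratic in $\xi$ and of bidegree $(0,0)$ has dimension $9+16+9=34$.
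It maps to the part of $I_f^2$ of bidegree $(6,2)$, which has dimension at most $7\cdot3=21$.
So it suffices to show that the defining ideal of $\Sym(I_f)$ meets $V$ in a space of dimension at most $12$.

A syzygy $a_1\partial_x+a_2\partial_y+a_3\partial_z+a_4\partial_w$ of bidegree $(i,j)$ contributes to $V$ only if $(i,j)\leq(1,0)$ or $(i,j)\leq(0,1)$.
Since $A,B$ have no relation of degree less than $3$, such a syzygy amounts to a pair $(a_1,a_2)$ of bidegree $(i+1,j)$ with $a_1f_x+a_2f_y\in(A,B)$.
In particular $i\geq-1$ and $j\geq0$.

There is none with $i=-1$, as $f_x$ and $f_y$ are not proportional over $\CC(z,w)$.
For $i=0$ there is the syzygy
$$\sigma=x\partial_x+y\partial_y-3z\partial_z-3w\partial_w,$$
which gives $yf_y\equiv-xf_x$ modulo $(A,B)$.
In the basis $x^2y,\ xy^2$, the classes of $xf_x$, $yf_x$, $xf_y$ are the columns of
$$\begin{pmatrix}4w&-z&4z\\-4z&4w&-w\end{pmatrix}.$$
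The $2$-minors of this matrix have no common factor, so its kernel is generated in degree $2$.
Thus for $i=0$ and $j\leq1$ only multiples of $\sigma$ occur.
Finally, $x^2f_x\equiv-4z\,x^2y^2$ and $xyf_x\equiv4w\,x^2y^2$ span the two-dimensional space $(R/(A,B))_{(4,1)}$.
Hence the syzygies of bidegree $(1,0)$ form a space of dimension $6-2=4$, spanned by $x\sigma$, $y\sigma$ and two further elements.

In $V$, the multiples of $\xi(\sigma)$ form a space of dimension $8$, and those of each further element a space of dimension $2$.
The total is at most $12$, as required.

\medskip

{\sc Step 2: The ideal $I_f$ is of linear type off the origin.}
The singular locus of $D\subset\CC^4$ is the plane $x=y=0$.
The field $x\partial_x+y\partial_y$ vanishes on it and multiplies $f$ by $3$, so $D$ is strongly Euler-homogeneous.
Near a point of this plane where $zA+wB$ has distinct roots, $D$ is the product of $\CC^2$ with three concurrent lines. Hence $\dim X_1\leq1$.
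The Euler field shows that $X_0\subset\{0\}$, and therefore $D$ is holonomic.
By Lemma~\ref{dimension}, $\dim\Sym(I_f)=5$.
Off the origin, $D$ is tame by (\ref{product}), so Lemma~\ref{tame} applies.

By Remark~\ref{lifting}, the kernel of $\DD/\DD\Theta_0\rightarrow\DD f^s$ is supported at the origin.
Writing $M$ for the right module obtained from $\DD/\DD\Theta_0$ by transposition, it remains to prove that $H^0_\fm(M)=0$.

\medskip

{\sc Step 3: A resolution of $M$.}
Let now $Z^i$ be the module of polynomial $i$-forms killed by $df\wedge$, and put $\nu=dx\wedge dy\wedge dz\wedge dw$.
The modules $Z^i$ are reflexive, with
$$Z^0=0,\qquad Z^1=R\,df,\qquad Z^3=\{\iota_\delta\nu:\delta\in\Theta_0\},\qquad Z^4=R\,\nu.$$
As $\nabla(\iota_\delta\nu\otimes1)=-\nu\otimes\delta^t$, the differential (\ref{nabla}) gives a complex
\begin{equation}\label{spencer}
0\rightarrow Z^1\otimes\DD\rightarrow Z^2\otimes\DD\rightarrow Z^3\otimes\DD\rightarrow Z^4\otimes\DD\rightarrow M\rightarrow0.
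\end{equation}
For the order filtration, the graded complex of $Z^\bullet\otimes\DD$ is $(Z^\bullet[\xi],\,\xi\wedge)$.
The latter is exact, by contraction, at the primes outside the support of $\Sym(I_f)$.
The other primes have height at least $3$, and there $Z^{4-i}[\xi]$ has depth at least $i$.
So the graded complex is acyclic by the acyclicity lemma, and (\ref{spencer}) is exact.

Local cohomology commutes with $-\otimes_R\DD$, since $\DD$ is flat over $R$ and its left and right localizations agree.
As $Z^1,Z^4$ are free and $Z^3$ is reflexive, (\ref{spencer}) yields an injection of right $\DD$-modules
\begin{equation}\label{injection}
H^0_\fm(M)\hookrightarrow L\otimes_R\DD,\qquad L=H^2_\fm(Z^2)\simeq H^0_\fm\big(Z^3/df\wedge\Omega^2_R\big).
\end{equation}
In particular, $L$ has finite length.

\medskip

{\sc Step 4: Weights.}
Grade everything by $\sigma$, so that $x,y$ have weight $1$ and $z,w$ have weight $-3$.
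Then $f$ has weight $0$ and $\nu$ has weight $-4$, and the maps in (\ref{injection}) preserve weights.

The module $Z^3/df\wedge\Omega^2_R$ is the first Koszul homology of $f_x,f_y,A,B$ on $R$, which equals that of $f_x,f_y$ on $R/(A,B)$.
It is thus a subquotient of the free $R/(A,B)$-module on $\iota_{\partial_x}\nu$ and $\iota_{\partial_y}\nu$.
These generators have weight $-5$, and the weights of $R/(A,B)$ are at most $4$.
Hence all weights of $L$ are negative.
A graded composition series of $L$ filters $L\otimes\DD$ by copies of $\DD/\fm\DD$ generated in negative weights, and in such a copy $\fm$ kills only the scalar multiples of the generator.
Therefore a nonzero homogeneous element $e\in M$ with $e\fm=0$ has weight $\mu<0$.

On the other hand, write $e$ as the class of $\nu\otimes P$, with $P$ of weight $\mu+4$.
Since $\sigma^t=-\sigma+4$, one has
$$P\sigma=\sigma P-(\mu+4)P\equiv-\mu P\pmod{\sigma^t\DD}.$$
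So $e\sigma=-\mu e$. But $\sigma\in\fm\DD$, whence $e\sigma=0$.
This contradiction shows that $H^0_\fm(M)=0$.
\qed

\subsection{The generic binary cubic}

We close by showing that Proposition~\ref{converse} has no converse.

\begin{Theorem}\label{torrelli}
Let $f=a_0x^3+a_1x^2y+a_2xy^2+a_3y^3$, a polynomial on $\CC^6$.
The annihilator of $1/f$ is generated by operators of order one, but $V(f)$ does not satisfy the logarithmic comparison theorem.
\end{Theorem}
\demo
{\sc Step 1: The Rees algebra.}
Let $u,v,\xi_0,\ldots,\xi_3$ be the variables dual to $x,y,a_0,\ldots,a_3$, and set
$$H=\begin{pmatrix}x&\xi_0&\xi_1&\xi_2\\y&\xi_1&\xi_2&\xi_3\end{pmatrix},\qquad
G=\begin{pmatrix}-u&-v\\3a_0&a_1\\2a_1&2a_2\\a_2&3a_3\end{pmatrix}.$$
Let $C$ be the quotient of $R[u,v,\xi]$ by the $2$-minors of $H$ and the entries of $HG$.
These are all relations of the partial derivatives, so $C$ maps onto $\Rees(I_f)$. We claim that this map is an isomorphism.

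After inverting $x$, the relations express $u,v,\xi_1,\xi_2,\xi_3$ in terms of $\xi_0$, and both rings become $R_x[\xi_0]$, of dimension $7$. Inverting $y$ is similar.
On the locus $x=y=0$, the vector $\xi$ lies on the two-dimensional cone over the twisted cubic, and for $\xi\neq0$ the equation $HG=0$ imposes two independent linear conditions on $a$.
So $\dim C/(x,y)=6$ and $\dim C=7$.

For generic matrices $H,G$ of the same sizes, the same equations define a Cohen--Macaulay domain of dimension $5+6=11$, the coordinate ring of a variety of complexes (\cite{DS}).
The ring $C$ is its quotient by four linear forms, so $C$ is Cohen--Macaulay.
Hence $(x,y)$ contains a regular element of $C$, and the claim follows.

\medskip

{\sc Step 2: The annihilator.}
Replace the dual variables by the corresponding derivations, written on the right.
The entries of $HG$, and the minors of $H$ which involve the first column, become vector fields killing $f$.
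The other three minors become second order operators $\Delta_1,\Delta_2,\Delta_3$ in the $\partial/\partial a_i$, and these also kill $f^s$.
Let $\theta=x\partial_x+y\partial_y$.
By Remark~\ref{lifting}, these operators together with $\theta-3s$ generate $\ann f^s$.

The identity $\sum_i\binom3i\partial_x^{3-i}\partial_y^i\circ x^{3-i}y^i=(\theta+2)(\theta+3)(\theta+4)$ gives
$$\sum_{i=0}^3\binom3i\,\partial_x^{3-i}\partial_y^i\,\partial_{a_i}f^{s+1}=(s+1)(3s+2)(3s+3)(3s+4)\,f^s.$$
The only integer root on the right is $-1$.
By the third fact recalled before Theorem~\ref{main}, the annihilator of $1/f$ is obtained from $\ann f^s$ by setting $s=-1$.
It remains to see that the class $e_j$ of $\Delta_j$ in $M_{-1}$ is zero.

Expanding a $3\times3$ determinant with a repeated row shows that $x\Delta_j$ and $y\Delta_j$ are combinations of the minors which involve the first column of $H$; note that the entries of $H$ commute as operators.
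Hence $xe_j=ye_j=0$, and so $(\theta+2)e_j=(\partial_xx+\partial_yy)e_j=0$.
But $\theta$ commutes with $\Delta_j$ and $\theta+3$ kills the generator of $M_{-1}$, so also $(\theta+3)e_j=0$.
Thus $e_j=0$.

\medskip

{\sc Step 3: The cohomology.}
The map $(x,y,f)$ exhibits $\CC^6\setminus D$ as a bundle of affine spaces over $(\CC^2\setminus\{0\})\times\CC^*$.
So the complement has the homotopy type of $S^3\times S^1$, and by homogeneity the same is true in a small ball around the origin.
Therefore the stalk of $\Omega^\bullet(*D)$ at the origin has nonzero cohomology in degree $4$.

Contraction with the Euler field shows that a closed logarithmic germ is cohomologous to its homogeneous component of degree zero.
A logarithmic $4$-form of degree zero is $\beta/f$, where $\beta$ has constant coefficients and $f$ divides $df\wedge\beta$.
The coefficients of $df\wedge\beta$ are cubics, so $df\wedge\beta=0$.
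Since the six partial derivatives of $f$ are linearly independent over $\CC$, the product of $\beta$ with every constant $1$-form vanishes. Hence $\beta=0$.
So the stalk of $\Omega^\bullet(\log D)$ at the origin has no cohomology in degree $4$.
\qed

Outside the tame case we have no characterization of the linear type property, and Theorem~\ref{quartic} shows that condition (b) does not provide one.
The quartic in that theorem does satisfy (d), which leaves the following open.

\begin{Question}\rm
Without tameness, does the equality $\ann f^s=\Lambda_f$ still imply that $D$ is holonomic, or that it is strongly Euler-homogeneous?
Can the phenomenon of Theorem~\ref{torrelli} occur in fewer than six variables?
\end{Question}

\begin{thebibliography}{99}

\bibitem{Al} P. Aluffi, Shadows of blow-up algebras, Tohoku Math. J. {\bf 56} (2004), 593--619.

\bibitem{CMNC} F. J. Calder\'on Moreno, D. Mond, L. Narv\'aez Macarro and F. J. Castro Jim\'enez, Logarithmic cohomology of the complement of a plane curve, Comment. Math. Helv. {\bf 77} (2002), 24--38.

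\bibitem{CN02} F. J. Calder\'on Moreno and L. Narv\'aez Macarro, The module $\DD f^s$ for locally quasi-homogeneous free divisors, Compositio Math. {\bf 134} (2002), 59--74.

\bibitem{CN05} F. J. Calder\'on Moreno and L. Narv\'aez Macarro, Dualit\'e et comparaison sur les complexes de de Rham logarithmiques par rapport aux diviseurs libres, Ann. Inst. Fourier {\bf 55} (2005), 47--75.

\bibitem{CN09} F. J. Calder\'on Moreno and L. Narv\'aez Macarro, On the logarithmic comparison theorem for integrable logarithmic connections, Proc. London Math. Soc. {\bf 98} (2009), 585--606.

\bibitem{DS} C. De Concini and E. Strickland, On the variety of complexes, Adv. Math. {\bf 41} (1981), 57--77.

\bibitem{dV1} A. del Valle Rodr\'iguez, On strong Euler-homogeneity and Saito-holonomicity for complex hypersurfaces. Applications to a conjecture on free divisors, arXiv:2504.21829.

\bibitem{dV2} A. del Valle Rodr\'iguez, Advances on a conjecture about free divisors, arXiv:2504.21834.

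\bibitem{FN} A. B. Farrahy and A. Nasrollah Nejad, Hypersurfaces with linear type singular loci, J. Algebra Appl. {\bf 19} (2020).

\bibitem{GS} M. Granger and M. Schulze, On the formal structure of logarithmic vector fields, Compositio Math. {\bf 142} (2006), 765--778.

\bibitem{HSV} J. Herzog, A. Simis and W. V. Vasconcelos, Koszul homology and blowing-up rings, in {\it Commutative Algebra (Trento, 1981)}, Dekker, 1983, 79--169.

\bibitem{Hi} H. Hironaka, Stratification and flatness, in {\it Real and Complex Singularities (Oslo, 1976)}, Sijthoff and Noordhoff, 1977, 199--265.

\bibitem{Ka} M. Kashiwara, $B$-functions and holonomic systems, Invent. Math. {\bf 38} (1976), 33--53.

\bibitem{KS} M. Kashiwara and P. Schapira, {\it Microlocal Study of Sheaves}, Ast\'erisque {\bf 128} (1985).

\bibitem{Na} L. Narv\'aez Macarro, A duality approach to the symmetry of Bernstein--Sato polynomials of free divisors, Adv. Math. {\bf 281} (2015), 1242--1273.

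\bibitem{NS} A. Nasrollah Nejad and A. Simis, The Aluffi algebra, J. Singul. {\bf 3} (2011), 20--47.

\bibitem{NS26} A. Nasrollah Nejad and A. Simis, Closing two recent conjectures related to the Jacobian ideal of hyperplane arrangements, arXiv:2606.18693.

\bibitem{Sa71} K. Saito, Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen, Invent. Math. {\bf 14} (1971), 123--142.

\bibitem{Sa80} K. Saito, Theory of logarithmic differential forms and logarithmic vector fields, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 27} (1980), 265--291.

\bibitem{To04} T. Torrelli, On meromorphic functions defined by a differential system of order 1, Bull. Soc. Math. France {\bf 132} (2004), 591--612.

\bibitem{To07} T. Torrelli, Logarithmic comparison theorem and $\DD$-modules: an overview, in {\it Singularity Theory}, World Scientific, 2007, 995--1009.

\bibitem{Wa} U. Walther, The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$, Invent. Math. {\bf 207} (2017), 1239--1287.

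\end{thebibliography}

\end{document}
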